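# Reflective hyperbolic lattices of rank three: classification by counting corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikulin found that exactly 122 main hyperbolic lattices of rank 3 with square-free determinant are reflective of elliptic or parabolic type. We give a new proof. The Gauss–Bonnet formula shows that such a lattice is reflective precisely when its quotient surface has enough corners for its area. The corners correspond to factorizations of the determinant that satisfy conditions on Legendre symbols. One explicit inequality therefore bounds the determinant and decides every case, without narrow parts of polyhedra, class numbers or Vinberg's algorithm.

## 0. Introduction

The maximal hyperbolic root systems relevant to Lorentzian Kac–Moody algebras are the root systems of reflective lattices. Rank 3 is the first rank in which their classification is difficult.

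Let $S$ be an integral lattice of signature $(1,2)$, and let $\mathcal L$ be its hyperbolic plane. Let $G=O^+(S)$ be the group of automorphisms preserving each half of the light cone. A *root* is a vector $\alpha\in S$ with $\alpha^2<0$ and $\alpha^2\mid 2(\alpha,S)$. Its *mirror* is the line of $\mathcal L$ orthogonal to it. The reflections in roots generate a group $W$ with fundamental polygon $\mathcal M$, and $G=W\rtimes A$, where $A$ is the stabilizer of $\mathcal M$.

The lattice is *elliptically reflective* if $A$ is finite. It is *parabolically reflective* if $A$ is infinite and a subgroup of finite index fixes a non-zero isotropic vector of $S$. We call $S$ *main* if $d=\det S$ is square-free and $S$ is even whenever $d$ is even.

Nikulin announced the list of elliptically or parabolically reflective main lattices in [N1, Basic Theorem 2.3.2.1]. His proof [N2] has three computer-assisted stages: an enumeration of narrow parts of polygons, a sieve by class numbers of imaginary quadratic fields, and Vinberg's algorithm for 206 lattices. Allcock [A1] simplified the geometry and extended the elliptic classification to all lattices of rank 3. He also enumerates Gram matrices by computer and then applies Vinberg's algorithm (see also [A2, Sect. 4]). Recent work over quadratic fields [Mc] uses the same geometric enumeration.

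Here we attach to $S$ two explicit numbers: a count $c$ of corners of $\mathcal L/G$, and a normalized area $w$. Theorem 2.1.1 says that **$S$ is elliptically reflective if and only if $c>w$.** An elementary bound for $c$ leaves 383 lattices, and comparing $c$ with $w$ gives Nikulin's list (Basic Theorem 2.3.1). This last step is still a finite calculation, but it involves only Legendre symbols. It was done by hand and its results are printed in full in Table A. Sect. 2.4 is a supplement, which treats the remaining elementary lattices in the same way.

Several ingredients are old.

- Reading the topology of an arithmetic quotient from its area and torsion is classical; for ternary forms see [Me].
- Area bounds, obtained spectrally, underlie the finiteness theorem of [LMR].
- Finite subgroups of maximal arithmetic Kleinian groups are computed arithmetically in [CF].
- Recovering a lattice from one corner is the idea of Allcock's corner symbols [A1].
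- Condition (1.4.1) and the count of ambiguous binary lattices occur in [N2, Sect. 3], where they serve to count the *interior* singular points of $\mathcal L/G$.

Our contribution is to count only the singular points on the *boundary*. This needs no class numbers, and it gives a condition that is sufficient as well as necessary. No statement of [N1], [N2] or [A1] is used to obtain the list.

## 1. Main lattices and their quotient surfaces

### 1.1. Invariants

Let $S$ be main, let $m$ be the odd part of $d$, and let $k$ be the number of primes dividing $m$. For $p\mid m$, the lattice $S\otimes\mathbb Z_p$ is the sum of $\langle\theta_pp\rangle$ and a unimodular plane. Define $\eta_p\in\{0,1\}$ by $\left(\frac{\theta_p}p\right)=(-1)^{\eta_p}$. As in [N1], $\eta$ is the integer with binary digits $\eta_p$, the smallest prime giving the last digit. Put

$$\varepsilon_p=(-1)^{\eta_p}\left(\frac{-d/p}{p}\right),\qquad \varepsilon=\prod_{p\mid m}\varepsilon_p. \tag{1.1.1}$$

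Then $\varepsilon_p=1$ exactly when $S$ is isotropic over $\mathbb Q_p$. By Hilbert reciprocity, $\varepsilon=1$ exactly when $S$ is isotropic over $\mathbb Q_2$. By Hasse–Minkowski, $S$ represents zero exactly when all $\varepsilon_p=1$.

### 1.2. The area

We use two classical facts on quaternion orders [Vo, Chs. 22–24, 28, 39]. Let $n$ be square-free, with $\omega$ prime factors.

(Q1) The even Clifford algebra gives a bijection between isomorphism classes of even lattices $L$ of signature $(1,2)$ and determinant $2n$, and isomorphism classes of Eichler orders $\mathcal O$ of reduced discriminant $n$ in indefinite quaternion algebras over $\mathbb Q$. The algebra ramifies exactly where $L$ is anisotropic, and $SO(L)=N(\mathcal O)/\mathbb Q^*$, where $N$ denotes the normalizer.

(Q2) Each divisor $D$ of $n$ with an even number of prime factors is the discriminant of the algebra for exactly one class of such orders. The group $\mathcal O^1/\{\pm1\}$ of units of norm 1 has index $2^{\omega+1}$ in $N(\mathcal O)/\mathbb Q^*$. Its fundamental domain has area $\frac\pi3\prod_{p\mid D}(p-1)\prod_{p\mid n/D}(p+1)$.

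**Proposition 1.2.1.** *A main lattice with invariants $(d,\eta)$ exists if and only if $d$ is odd or $\varepsilon=1$, and it is unique. The area of $\mathcal L/G$ is $\pi v/12$, where*

$$v=(2+\varepsilon)\prod_{p\mid m}\frac{p+\varepsilon_p}2\quad(d\text{ odd}),\qquad v=2\prod_{p\mid m}\frac{p+\varepsilon_p}2\quad(d\text{ even}). \tag{1.2.1}$$

*Proof.* For even $d$ take $L=S$ and $n=m$. For odd $d$ take the even sublattice $L$ of $S$ and $n=2m$.

For any even $L$ of rank 3 and determinant $4m$, the 2-part of $L^*/L$ has order 4 and odd rank, so it is cyclic. Hence $L$ has exactly one integral overlattice of index 2. Thus for odd $d$ the correspondence $S\leftrightarrow L$ is a bijection, and $O(S)=O(L)$.

In both cases $G\cong O(L)/\{\pm1\}\cong SO(L)$, and (Q1), (Q2) give the statement. ∎

### 1.3. Cusps and corners of orders 3, 4, 6

A *corner of order $j\ge2$* is a $G$-orbit of points lying on exactly $j$ mirrors. The surface $\mathcal L/G$ has angle $\pi/j$ there. Rotations in $G$ have order 2, 3, 4 or 6, so these are the possible values of $j$. Let $c_j$ be the number of corners of order $j$. Let $c_\infty$ be the number of cusps, that is, of orbits of isotropic lines in $S$.

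**Lemma 1.3.1.** *If all $\varepsilon_p=1$, then $S\cong U\oplus\langle-d\rangle$, where $U$ is the even unimodular plane, and $c_\infty=1$. Otherwise $c_\infty=0$. The stabilizer in $G$ of a non-zero isotropic vector of $S$ lies in $W$.*

*Proof.* Let $f$ be primitive and isotropic, with $(f,S)=j\mathbb Z$. The lattice $S+\mathbb Zf/j$ is integral, so $j^2\mid d$ and $j=1$. Choose $g$ with $(f,g)=1$. The orthogonal complement of $f,g$ is spanned by a vector $z$ with $z^2=-d$. If $g^2$ is odd, then $d$ is odd, and we replace $g$ by $g+z$. Subtracting a multiple of $f$, we get $g^2=0$.

Thus $f$ is a standard basis vector of $U$ in a splitting $S=U\oplus\langle-d\rangle$, so there is one cusp. The generator of $\langle-d\rangle$ is a root orthogonal to $f$. The stabilizer of $f$ is therefore a discrete group of motions of a horocycle containing a reflection, and such a group is generated by reflections. ∎

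**Lemma 1.3.2.** *The centre of any rotation in $G$ of order greater than 2 lies on a mirror. Each of $c_3,c_4,c_6$ is 0 or 1, and:*

- *$c_4=1$ if and only if $d$ is odd and $\varepsilon_p=\left(\frac{-1}p\right)$ for all $p\mid m$;*
- *$c_6=1$ if and only if $3\mid d$, $\eta_3=0$ and $\varepsilon_p=\left(\frac{-3}p\right)$ for all $p\mid m/3$;*
- *$c_3=1$ if and only if $d\equiv2\bmod3$ and $\varepsilon_p=\left(\frac{-3}p\right)$ for all $p\mid m$.*

*Proof.* Let $g\in G$ be a rotation of order 4 or 3. Let $f$ be a primitive fixed vector, and put $a=f^2$, $K=f^\perp\cap S$ and $I=[S:\mathbb Zf\oplus K]$. The Gaussian and Eisenstein integers are principal ideal domains. Hence $K$ is $\langle-l\rangle\oplus\langle-l\rangle$ or $A_2(-l)$ respectively, with standard basis $e_1,e_2$.

Since $(1-g)S\subset K$, orthogonal projection embeds $S/(\mathbb Zf\oplus K)$ in $(1-g)^{-1}K/K$. This group is generated by $(e_1+e_2)/2$ or $(e_1-e_2)/3$ respectively.

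*Order 4.* Here $dI^2=al^2$. If $I=2$, then $(f+e_1+e_2)/2\in S$. So $l$ is even, whence $l=2$ and $a=d$. But then this vector has the non-integral square $(d-4)/4$. Therefore $I=l=1$ and $S=\langle d\rangle\oplus\langle-1\rangle\oplus\langle-1\rangle$.

*Order 3.* Here $dI^2=3al^2$. If $I=1$, then $S=\langle d/3\rangle\oplus A_2(-1)$. If $I=3$, we may assume $(f+e_1-e_2)/3\in S$. Then $3\mid a$, so $l=1$ and $a=3d$, and this vector has square $(d-2)/3$.

In each of the three cases $d$ determines the pair $(S,f)$. The centre lies on 4, 6 and 3 mirrors respectively. The three constructions give main lattices exactly when $d$ is odd, $3\mid d$ and $d\equiv2\bmod 3$ respectively, and their invariants are the stated ones. Uniqueness in Proposition 1.2.1 gives the converse implications. ∎

### 1.4. Corners of even order

Put $c=c_2+c_4+c_6$. Call a positive or negative divisor $x$ of $2m$ *admissible* if

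$$\left(\frac{x/p}{p}\right)=(-1)^{\eta_p}\quad\text{for every odd prime }p\mid x. \tag{1.4.1}$$

Let $T$ be the number of ordered triples $(x_0,x_1,x_2)$ of admissible numbers such that $x_0>0$, $x_1<0$, $x_2<0$ and

$$x_0x_1x_2\in\{m,4m\}\quad(d\text{ odd}),\qquad x_0x_1x_2=8m\quad(d\text{ even}). \tag{1.4.2}$$

**Proposition 1.4.1.** *We have $c=T/2$ for odd $d$, and $c=T$ for even $d$.*

*Proof.* Call an ordered pair of perpendicular mirrors a *frame*. The mirrors through a corner of even order form two orbits under its stabilizer, and each is perpendicular there to exactly one other. So there are $2c$ orbits of frames.

A frame determines, up to signs, primitive roots $f_1,f_2$ and a primitive vector $f_0$ orthogonal to both. All sign changes of the $f_i$ preserve $S$, because the two reflections and $-1$ do. Put $x_i=f_i^2$. An orbit of frames is thus the same as a triple $(x_i)$ together with an overlattice of $\langle x_0\rangle\oplus\langle x_1\rangle\oplus\langle x_2\rangle$ that is isomorphic to $S$, is stable under sign changes, and keeps the $f_i$ primitive.

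Let $(f_i,S)=j\mathbb Z$. Then $x_i\mid2j$. Also $j\mid d$, since $f_i/j$ has order $j$ in $S^*/S$. If $4\mid x_i$, then $S+\mathbb Zf_i/2$ is integral, which is impossible for square-free $d$. Hence $x_i\mid2m$.

The $i$-th coordinate $(y,f_i)/x_i$ of any $y\in S$ lies in $\frac12\mathbb Z$, and in $\mathbb Z$ if $x_i$ is odd. So the index $I$ of the overlattice is a power of 2. Since $dI^2=x_0x_1x_2$ is not divisible by 16, we get $I\le2$. If $I=2$, the extra generator is half a sum of vectors $f_i$ with $x_i\equiv2\bmod4$. Its square is an integer, so it is $(f_i+f_j)/2$ for a pair $i\ne j$.

For odd $d$ this gives (1.4.2), with one overlattice for each triple. For even $d$ all $x_i$ are even, so $I=2$ and (1.4.2) holds again. In this case the overlattice is even exactly when $x_i+x_j\equiv0\bmod8$.

Conversely, each overlattice just described is main of determinant $d$, is stable under sign changes, and keeps the $f_i$ primitive. By Proposition 1.2.1, it is isomorphic to $S$ exactly when the $x_i$ are admissible. So $2c=T$ for odd $d$.

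For even $d$, the diagonal form of an admissible triple has the same $\varepsilon_p$ as $S$, so it is isotropic over $\mathbb Q_2$. This excludes $x_0\equiv x_1\equiv x_2\bmod8$. As $x_i\equiv\pm2\bmod8$, exactly two pairs have sum divisible by 8. Hence $2c=2T$. ∎

## 2. Classification of reflective lattices of elliptic or parabolic type

### 2.1. The principle of classification

Put

$$t=3c_4+4c_6+8c_3+12c_\infty,\qquad w=\frac{v-t}6. \tag{2.1.1}$$

By Sect. 1, both $c$ and $w$ are explicit functions of $(d,\eta)$. Let $h$ be the number of conjugacy classes of central symmetries in $A$.

**Theorem 2.1.1.** *A main lattice is never parabolically reflective. It is elliptically reflective if and only if $c>w$. In that case either $c-w=4$, $A$ is trivial and $h=0$, or $c-w=2$, $A$ has order 2 and $h=1$.*

*Proof.* By Lemma 1.3.1, a subgroup of $A$ fixing a non-zero isotropic vector lies in $A\cap W=1$. This excludes parabolic type.

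Let $X$ be $\mathcal L/G=\mathcal M/A$, with the cusp added if there is one. It is a compact surface whose boundary is the image of the mirrors. By Lemma 1.3.1, the cusp is a boundary point with angle 0.

The stabilizer of a point on a mirror is generated by reflections, so $A$ acts freely on $\partial\mathcal M$. By Lemma 1.3.2, the interior singular points of $X$ are $h$ cone points of order 2. Since $\mathcal M$ is simply connected, $A$ is the orbifold fundamental group of $X$, where $\partial X$ is treated as an ordinary boundary.

Put $\chi=\chi(X)-h/2$. The exterior angles of $X$ add up to

$$\frac\pi2c+\frac\pi4c_4+\frac\pi3c_6+\frac{2\pi}3c_3+\pi c_\infty=\frac\pi{12}(6c+t).$$

The Gauss–Bonnet formula reads $\frac\pi{12}v=\frac\pi{12}(6c+t)-2\pi\chi$, that is,

$$4\chi=c-w. \tag{2.1.2}$$

If $A$ is finite, then $\chi=1/|A|>0$. Conversely, suppose $\chi>0$. Then $X$ has non-empty boundary, since its area is positive. Hence $X$ is a disc and $h\le1$. Therefore $|A|=h+1$ and $c-w=4-2h$. ∎

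*Example 2.1.2.* Let $(d,\eta)=(105,3)$. All $\varepsilon_p=-1$, so $v=6$, $t=0$ and $w=1$. The admissible numbers are $\pm1,\pm2,-3,6,\pm10,7,14,15,-21,-35$. Up to exchanging $x_1$ and $x_2$, the triples are

$$(14,-3,-10),\ (2,-10,-21),\ (10,-21,-2),\ (6,-2,-35),\ (1,-35,-3).$$

So $c=5$, $G=W$, and $\mathcal M$ is a right-angled pentagon.

### 2.2. A bound for the number of corners

Let $k_j$ be the number of primes $p\mid m$ with $p\equiv j\bmod8$. Put

$$B(m)=3^k+3^{k_1+1}\left(2+3^{k_3}+3^{k_5}+3^{k_7}\right),\qquad B(2m)=2\cdot3^k+6\cdot3^{k_1+k_5}.$$

**Lemma 2.2.1.** *We have $6c\le B(d)$.*

*Proof.* Allow the positive entry of a triple to stand in any position. This gives $3T$ triples.

For odd $d$ they have the form $(u_0m_0,u_1m_1,u_2m_2)$. Here $m=m_0m_1m_2$ with $m_i>0$, and the $u_i$ are elements with product 1 of the group $\{\pm1,\pm2\}$ modulo squares. Two admissible triples with the same $m_i$ differ by such a triple $u$ satisfying $\left(\frac{u_i}p\right)=1$ for all $p\mid m_i$. Summing over the factorizations of $m$ gives

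$$3T\le\sum_u\prod_{p\mid m}\#\left\{i:\left(\tfrac{u_i}p\right)=1\right\}.$$

Each factor is 3 if all $u_i$ are squares modulo $p$, and 1 otherwise. The sixteen triples $u$ are $(1,1,1)$, three arrangements of $(1,a,a)$ for each $a=-1,2,-2$, and six arrangements of $(-1,2,-2)$. The sum is $B(m)$.

For even $d$ the triples are $(2u_im_i)$ with $u_i=\pm1$. The same argument gives $3T\le B(2m)/2$. ∎

Call a main lattice a *candidate* if

$$v-t+12\le B(d). \tag{2.2.1}$$

By Theorem 2.1.1 and Lemma 2.2.1, every elliptically reflective main lattice is a candidate.

**Lemma 2.2.2.** *The candidates are the 383 lattices of Table A.*

*Proof.* Put $F(m)=\prod_{p\mid m}(p-1)/2$. We claim that every candidate satisfies

$$F(m)<B(m). \tag{2.2.2}$$

We always have $t\le23$, and $t\le11$ if $c_\infty=0$. There are three cases.

- If $d$ is odd and $c_\infty=0$, then $F(m)\le v<B(m)$.
- If $d$ is odd and $c_\infty=1$, then $3F(m)\le v\le B(m)+11<3B(m)$.
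- If $d$ is even, then $2F(m)\le v\le B(2m)+11<2B(m)$.

Removing a prime $p\ge7$ from $m$ divides $F$ by at least 3 and $B$ by at most 3, so it preserves (2.2.2). The solutions of (2.2.2) can therefore be built by adjoining primes in increasing order. A prime $p$ adjoined to $m'$ must satisfy $p-1<6B(m')/F(m')$.

The process stops at five primes. Every solution $m>1$ has the form $m'p$, where $p$ is its largest prime and $m'$, $p$ are as follows.

| $m'$ | 1 | 3 | 5 | 7 | 11 | 13 | 15 | 21 | 33 | 35 | 39 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $p\le$ | 89 | 137 | 41 | 41 | 19 | 17 | 97 | 47 | 43 | 23 | 19 |

| $m'$ | 51 | 55 | 65 | 105 | 165 | 195 | 231 | 255 | 273 | 1155 | 1365 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $p\le$ | 41 | 17 | 17 | 43 | 41 | 29 | 19 | 41 | 17 | 19 | 17 |

For these $m$, and for $d=m$ and $d=2m$, keep the signs $(\varepsilon_p)$ that satisfy (2.2.1), requiring $\varepsilon=1$ when $d$ is even. The result is Table A. ∎

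### 2.3. Classification of main lattices

**Basic Theorem 2.3.1 (Nikulin).** *Exactly 122 main lattices are reflective of elliptic or parabolic type, and all have elliptic type. They are the starred entries of Table A, which are the lattices of [N1, Table 1]. They have $h=2-(c-w)/2$.*

*The polygon $\mathcal M$ is compact for 99 of them. The other 23 represent zero and have non-compact $\mathcal M$. These are the lattices $U\oplus\langle-d\rangle$ with*

$$d=1,2,3,5,6,7,10,11,13,14,15,17,21,22,26,30,33,34,38,42,66,78,110.$$

*The polygon $\mathcal M$ has $(h+1)c_j$ vertices of angle $\pi/j$, for $j=2,3,4,6,\infty$. The roots printed in [N1, Table 1] are systems of simple roots.*

*Proof.* By Lemma 2.2.2, only the lattices of Table A need be considered. The table gives $c$ from Proposition 1.4.1 and $w$ from (2.1.1). There are 122 entries with $c>w$, and Theorem 2.1.1 gives their type and $h$. Lemma 1.3.1 identifies the non-compact cases. The number of vertices follows because $A$ permutes them freely.

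The last assertion concerns printed data. That the printed vectors are primitive roots with the printed Gram matrices is a matter of matrix multiplication, which we have not repeated. What needs proof is that no mirror cuts the polygon they bound.

In each Gram matrix the off-diagonal entries are non-negative, and cyclically consecutive mirrors meet, possibly at infinity. So the roots bound a polygon $P$ of finite area, which is a union of copies of $\mathcal M$. The entries for consecutive roots show $(h+1)c_j$ angles $\pi/j$ in all 122 cases. Hence $P$ has the same area as $\mathcal M$ and is a single copy of it. ∎

### 2.4. Supplement: non-main and elementary lattices

The same count gives the rest of the classification in [N1].

**Theorem 2.4.1 (Nikulin).** *Exactly 38 odd lattices of signature $(1,2)$ and even square-free determinant are reflective of elliptic or parabolic type. All have elliptic type.*

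*Proof.* Let $S'$ be odd of determinant $2m$. Diagonalizing over $\mathbb Z_2$ shows that its even sublattice is $S(2)$, where $S$ is main of determinant $m$. The lattices $S'$ arising from $S$ are $S(2)+\mathbb Zy/2$, with $y$ in

$$Y=\{y\in S/2S:\ y^2\equiv2\bmod4\}.$$

The group $G'=O^+(S')$ is the stabilizer of $y$ in $G$. In an orthogonal basis of $S\otimes\mathbb Z_2$ with squares $u_i$, the set $Y$ consists of the sums of two basis vectors with $u_i\equiv u_j\bmod4$.

If $\varepsilon=1$, the $u_i$ are not all congruent modulo 4. Then $|Y|=1$ and $G'=G$. Table A has 21 starred entries with odd $d$ and $\varepsilon=1$.

If $\varepsilon=-1$, there are no cusps. The $u_i$ are congruent modulo 4 and can be taken equal. So $|Y|=3$, and the three lattices lie in one genus. An indefinite ternary genus of square-free determinant has one class [CS, Ch. 15, Theorem 21]. Hence $G$ is transitive on $Y$ and $[G:G']=3$.

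We count the corners of $G'$. The reflection in a primitive vector $f$ acts trivially on $Y$ if $f^2$ is odd, and as the transposition fixing $f$ if $f^2$ is even. So the reflections of a frame fix three elements of $Y$ if $x_0x_1x_2=m$, and one if $x_0x_1x_2=4m$. Let $r$ be the number of ordered triples of the first kind. Then $c'=c+r$.

Rotations of order 3 permute $Y$ cyclically. The stabilizer of a corner of order 4 fixes one element of $Y$, and its rotations of order 4 exchange the other two. Thus $t'=3c_4$ and $v'=3v$. The proof of Theorem 2.1.1 now shows that $S'$ is elliptically reflective if and only if

$$2c+2r+c_4>v. \tag{2.4.1}$$

If $S'$ is elliptically reflective, so is $S$. There are 76 starred entries with odd $d$ and $\varepsilon=-1$. They have $r=0$, except for the following pairs $(d,\eta)$.

- $r=1$: (3,0), (7,0), (11,0), (15,3), (19,0), (23,0), (35,3), (51,3), (87,3), (91,3), (195,5), (231,7), (435,6), (483,7).
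- $r=2$: (15,0), (21,3), (33,3), (35,0), (51,0), (69,3), (77,3), (105,3), (105,5), (105,6), (141,3), (165,6), (195,3), (195,6), (231,1), (255,6), (345,6), (357,3), (357,5), (455,5), (645,3), (795,6), (1155,2), (1155,14), (1365,15).
- $r=3$: (39,0), (55,0), (111,0), (219,0), (255,0), (291,0), (399,4), (651,4), (1155,8).
- $r=4$: (165,5), (285,5), (385,6), (429,3), (435,0), (465,5), (615,0), (1365,5).

Inequality (2.4.1) holds for exactly 17 of the 76:

(3,0), (5,1), (7,0), (11,0), (15,0), (15,3), (21,0), (21,3), (33,3), (35,0), (35,3), (39,0), (69,3), (105,3), (105,5), (195,3), (285,5).

These $21+17$ lattices are those of [N1, Table 2]. ∎

Finally, consider a primitive lattice of rank 3 whose discriminant group has square-free exponent (an *elementary* lattice). Dualize and rescale it at each prime where this group has rank 2. The operation is reversible, preserves the automorphism group, and makes the determinant square-free. So the elliptically or parabolically reflective primitive elementary lattices are exactly the rescaled partial duals of the $122+38$ lattices above.

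## Table A. The candidates

A row begins with $d\,[\eta_0]$, where $\eta_0$ is the invariant of $U\oplus\langle-d\rangle$. Thus $\varepsilon_p=-1$ exactly at the binary digits where $\eta$ and $\eta_0$ differ. Each entry has the form $\eta(c,w)$, and a star marks $c>w$. By (2.1.2), $c\equiv w\bmod2$, which gives a check on every entry.

```
k = 0
1 [0]  0(2,-2)*                 2 [0]  0(1,-3)*

k = 1, d odd
3 [1]   0(3,-1)* 1(3,-1)*       23 [1]  0(2,0)*
5 [0]   0(3,-1)* 1(3,-1)*       29 [0]  1(3,1)*
7 [1]   0(2,0)* 1(4,0)*         31 [1]  0(2,2)
11 [1]  0(3,-1)* 1(3,1)*        41 [0]  1(0,2)
13 [0]  0(3,1)* 1(3,1)*         47 [1]  0(2,2)
17 [0]  0(6,2)* 1(0,0)          73 [0]  1(0,6)
19 [1]  0(3,1)*                 89 [0]  1(0,6)

k = 1, d even
6 [0]   0(2,-2)*                26 [1]  1(3,-1)*
10 [1]  1(3,-1)*                34 [0]  0(3,1)*
14 [1]  1(2,-2)*                38 [0]  0(2,0)*
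22 [0]  0(2,0)*

k = 2, d odd
15 [2]   0(4,0)* 1(5,1)* 2(5,1)* 3(4,0)*    129 [1]  0(3,3)
21 [1]   0(4,0)* 1(4,2)* 2(5,1)* 3(5,1)*    141 [2]  3(6,4)*
33 [2]   0(3,1)* 1(6,2)* 2(6,4)* 3(3,1)*    143 [2]  3(4,4)
35 [1]   0(4,0)* 1(4,4) 2(5,3)* 3(5,1)*     145 [0]  1(3,5)
39 [1]   0(4,0)* 2(5,3)* 3(4,2)*            155 [2]  3(6,4)*
51 [2]   0(6,2)* 1(6,4)* 2(3,7) 3(3,1)*     159 [2]  3(4,4)
55 [2]   0(4,2)* 3(4,2)*                    161 [1]  0(0,6) 3(4,6)
57 [1]   0(3,1)* 2(6,4)* 3(3,3)             177 [2]  3(3,5)
65 [3]   0(6,6) 1(3,3) 2(3,1)*              183 [1]  0(4,4)
69 [2]   0(3,3) 3(6,2)*                     185 [3]  2(3,5)
77 [1]   0(3,3) 3(6,2)*                     187 [2]  0(6,8) 3(3,7)
85 [3]   0(6,8) 1(6,4)* 2(3,3)              201 [1]  0(3,5)
87 [2]   0(4,4) 3(4,2)*                     205 [0]  1(9,7)* 2(0,10)
91 [2]   0(4,4) 3(5,3)*                     219 [1]  0(9,5)*
93 [1]   0(4,2)*                            221 [0]  1(9,9) 2(0,8)
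95 [2]   0(4,4) 3(4,2)*                     267 [2]  3(3,7)
111 [1]  0(4,2)*                            287 [2]  3(2,10)
115 [1]  0(4,4)                             291 [1]  0(9,7)*
119 [2]  0(4,4) 3(2,4)                      339 [2]  3(3,9)
123 [2]  0(6,6) 1(6,10) 3(3,3)

k = 2, d even
30 [1]   1(2,0)* 2(4,0)*        110 [1]  1(6,4)* 2(0,2)
42 [0]   0(4,0)* 3(3,1)*        130 [0]  0(3,5) 3(6,4)*
66 [1]   1(4,2)* 2(3,1)*        170 [2]  1(6,4)* 2(3,7)
70 [0]   0(2,2) 3(4,2)*         174 [1]  2(4,4)
78 [2]   1(0,2) 2(6,2)*         290 [3]  0(0,8)
102 [3]  0(4,2)* 3(2,4)

k = 3, d odd
105 [4]  0(5,3)* 1(8,4)* 2(8,6)* 3(5,1)* 5(6,2)* 6(6,2)* 7(8,4)*
165 [7]  0(5,1)* 1(8,10) 2(7,7) 3(7,5)* 4(8,6)* 5(6,4)* 6(7,3)*
195 [4]  0(6,6) 1(9,9) 3(6,2)* 5(5,3)* 6(8,4)* 7(7,7)
231 [0]  1(6,4)* 2(6,6) 3(9,9) 4(6,6) 5(6,10) 7(6,2)*
255 [1]  0(6,4)* 2(9,9) 3(6,6) 4(6,12) 5(6,8) 6(6,2)* 7(6,16)
273 [7]  0(5,3)* 3(6,8) 5(5,7) 6(6,4)*
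285 [2]  0(4,6) 1(8,10) 3(7,5)* 5(7,3)* 6(7,9)
345 [1]  0(4,6) 3(4,8) 6(7,3)*
357 [2]  0(7,9) 1(7,13) 3(8,6)* 5(6,4)* 6(6,10) 7(6,16)
385 [1]  0(4,8) 6(7,5)*
399 [3]  1(8,10) 2(4,6) 4(8,4)*
429 [4]  3(7,5)* 5(7,7)
435 [7]  0(8,4)* 5(4,10) 6(9,7)*
455 [2]  0(8,10) 3(4,8) 5(8,6)*
465 [2]  3(4,8) 5(7,5)*
483 [0]  1(4,8) 7(7,5)*
555 [4]  3(6,6) 5(5,9)
561 [1]  0(3,9) 2(12,22) 3(3,15) 5(6,16) 6(6,6)
595 [2]  0(7,13) 3(8,12) 5(6,8) 6(6,16)
609 [4]  3(7,7)
615 [7]  0(8,6)* 5(4,14) 6(4,10)
627 [0]  1(6,10) 2(6,16) 4(6,18) 7(3,7)
645 [4]  3(9,7)*                915 [2]   5(6,10)
651 [3]  2(8,10) 4(9,7)*        935 [1]   6(6,12)
663 [4]  3(8,8) 5(4,10)         969 [2]   3(3,15) 5(6,12)
705 [1]  6(7,7)                 1095 [4]  3(8,12)
715 [1]  6(6,10)                1105 [6]  1(6,16) 7(3,21)
741 [7]  0(5,9)                 1173 [1]  6(6,14)
759 [3]  4(6,8)                 1335 [7]  0(8,14)
795 [1]  6(10,8)*               1353 [1]  0(3,21) 6(6,16)
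861 [2]  3(8,14) 5(6,10)        1419 [0]  7(3,17)
885 [7]  0(5,9)                 1455 [4]  3(8,16)
903 [5]  2(6,10)                2091 [1]  0(9,31) 6(6,26)

k = 3, d even
210 [7]  1(4,4) 2(7,3)* 4(4,2)* 7(6,6)      690 [2]   1(4,8)
330 [0]  0(4,10) 3(8,4)* 5(3,5) 6(6,6)      714 [3]   0(7,9) 6(4,10)
390 [3]  0(4,4) 3(2,12) 5(4,8) 6(8,6)*      870 [0]   3(4,10) 5(4,14)
462 [5]  0(6,6) 6(6,6)                      910 [7]   2(4,16) 4(4,14)
510 [2]  1(4,6) 2(6,16) 4(4,10) 7(4,8)      930 [1]   2(8,10)
546 [2]  1(3,7) 7(6,8)                      1110 [3]  0(4,12)
570 [5]  0(3,9) 6(8,6)*                     1230 [4]  7(4,14)

k = 4, d odd
1155 [5]   1(8,18) 2(10,6)* 4(10,12) 7(10,16) 8(9,7)* 10(11,15)
           11(6,10) 13(8,20) 14(10,6)*
1365 [2]   0(8,18) 3(8,14) 5(9,7)* 9(8,8) 12(8,12) 13(10,18) 15(11,9)*
1785 [11]  0(6,10) 4(14,24) 5(10,16) 6(10,12) 9(10,24) 10(10,18)
           12(7,9) 15(7,27)
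1995 [0]   1(10,20) 7(10,10) 11(6,12) 13(7,13) 14(10,18)
2145 [1]   0(7,21) 6(7,11) 10(10,12) 12(9,15) 15(6,20)
2415 [15]  2(10,16) 4(10,14) 8(8,12)
2805 [8]   3(12,16) 5(10,20) 6(12,26) 9(9,27) 15(7,15)
3003 [6]   1(9,17) 11(12,20) 13(4,18)
3045 [13]  6(8,18) 10(11,15)
3135 [3]   4(8,16) 8(10,18) 14(8,22)
3255 [0]   7(8,16) 11(10,20)
3315 [7]   0(10,18) 6(13,31) 9(8,32) 10(8,24) 12(8,18)
3705 [8]   3(9,21) 15(6,20)
3795 [12]  11(10,20)
3885 [14]  9(7,19)
3927 [15]  2(8,26) 4(10,24) 8(8,22)
4305 [1]   6(9,21) 10(8,26)
4389 [6]   1(9,25) 13(7,27)
4641 [4]   3(9,27) 15(8,28)
4845 [1]   6(8,26) 10(13,27)

k = 4, d even
2310 [14]  1(8,10) 4(8,26) 7(10,20) 8(6,24) 11(4,18) 13(6,16)
2730 [9]   0(8,24) 3(6,32) 6(8,12) 10(10,18) 12(7,21) 15(10,28)
3570 [8]   1(4,32) 7(14,16) 11(4,24) 13(9,27)
3990 [11]  4(8,18) 8(6,26)
4290 [14]  1(8,20) 13(6,28)
4830 [12]  3(4,22)
5610 [15]  0(8,26)
6090 [6]   9(8,28)
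6630 [0]   3(4,42) 15(8,32)

k = 5
15015 [27]  4(12,30) 8(14,48) 16(14,46) 28(14,42)
19635 [10]  1(16,60) 13(12,54) 21(10,40) 25(14,64)
21945 [9]   22(11,45)
23205 [21]  10(16,48) 18(13,63)
30030 [0]   15(10,70) 23(16,72) 27(4,80)
```
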